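# Edge-unfolding non-obtuse convex caps that are far from flat

Claude

*Autonomous unpublished manuscript*

**Abstract.** O'Rourke proved that an acutely triangulated convex cap has a non-overlapping edge unfolding if its face normals lie within about 0.36√α of the vertical, where α is the acuteness gap. We replace this bound by the absolute constant arccos(1/4) ≈ 75.5° and allow α = 0. The result follows from an intrinsic theorem that also permits non-triangular faces and some obtuse angles. We deduce that a class of closed convex polyhedra have nets.

## 1. Introduction

A *convex cap* is the part of the surface of a convex polyhedron above a horizontal plane, where every outer face normal of that part makes an angle at most Φ < π/2 with the vertical. Faces may be subdivided by flat edges. A *net* is a simple planar polygon obtained by cutting a surface along edges and developing it injectively in the plane. Dürer's problem asks whether every convex polyhedron has a net.

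### Previous results

Following an approach proposed with Lubiw [7], O'Rourke [9] proved that a triangulated cap with all angles at most π/2 − α, where α > 0, has a net when

$$\Phi\lesssim\sqrt{2\alpha/(4\pi+3)}\approx0.36\sqrt\alpha .$$

This is about 5° for α = 3°. It never exceeds 15°, and it tends to zero with α. In [10] he showed that the base polygon can be attached to the net.

To my knowledge these are the best results for such caps; see also the list of known cases in [3]. Other positive results have different hypotheses: they concern certain caps over a rectangular lattice [8], or require an affine stretching of the polyhedron [4]. O'Rourke's question whether every non-obtusely triangulated convex polyhedron has a net (recorded in [12]) appears to be open.

### New results

A *convex disc* S is a closed topological disc subdivided into finitely many faces, subject to the following conditions.

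- Each face is an embedded convex Euclidean polygon, with straight angles allowed. Faces are glued isometrically, edge to edge.
- The angle sum is at most 2π at each interior vertex, and at most π at each vertex of the boundary, which we call the *rim*.

The *curvature* κ_v ≥ 0 of an interior vertex v is 2π minus its angle sum. Put Ω = Σ κ_v.

A net *rests on* a rim edge b if it lies on one side of the line through b, and meets that line exactly in a segment made of consecutive rim edges.

**Theorem 1.** *Let S be a convex disc. Suppose that every face angle φ at every interior vertex v satisfies*

$$\text{(A)}\quad \varphi\le\frac{\pi}{2}+\frac{\kappa_v}{2},\qquad\qquad \text{(B)}\quad \varphi\le 2\pi-\Omega .$$

*Then S has a net, and the net rests on some rim edge. In particular, this holds if Ω ≤ 3π/2 and no angle at an interior vertex is obtuse.*

**Corollary 2.** *Let C be a convex cap whose face angles at interior vertices are at most π/2. If*

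$$\Phi\le\arccos(1/4)\approx75.5^\circ,$$

*then C has a net, and so does the polyhedron formed by C and its base. If these angles are at most π/2 − α, then cos Φ ≥ 1/4 − α/(2π) suffices.*

No bound is imposed on individual face angles at the rim. So a cap sliced from a non-obtusely triangulated polyhedron need not be retriangulated, as it must be in [9].

**Theorem 3.** *Suppose a simple cycle of edges divides a convex polyhedron into two convex discs S₁ and S₂. Suppose S₁ satisfies (A) and (B), and S₂ has total curvature at most π and no obtuse angle at an interior vertex. Then the polyhedron has a net.*

This covers, for example, two non-obtuse caps on opposite sides of a common base, with Φ ≤ arccos(1/4) and Φ ≤ 60° respectively.

Theorem 1 needs some angle hypothesis, however small Ω is. Building on work of Tarasov [12], Barvinok and Ghomi [1] constructed convex discs of arbitrarily small total curvature that have no net. The edges in their examples are geodesics on a cap. I do not settle the case of non-obtuse caps with 3π/2 < Ω < 2π, or O'Rourke's question for all closed polyhedra.

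### Method and credit

We give each boundary edge of an unfolding a direction in ℝ, rather than modulo 2π. Section 3 shows that a few inequalities on these directions exclude overlap. Sections 4 and 5 achieve the inequalities by exchanging cut edges one at a time. No projection to the plane is used.

The idea of confining cut directions to a wedge comes from angle-monotone paths [2, 7, 9]. The exchange is Propp's swing operation on spanning trees [11, §4]. The non-overlap argument is related to convexification by flipturns [5] and to Kaplan's criterion for close-to-convex maps [6]. Everything we need about these operations is proved below.

## 2. Directions

Orient S, and direct each side of each face so that the face is on its left.

A *cut forest* F assigns to each interior vertex v an edge e_v leading to its *parent*, so that following parents always leads to the rim. Cut forests exist because the edge graph is connected. Let ω_v be the total curvature of v and its descendants, so that κ_v ≤ ω_v ≤ Ω.

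Cutting along F gives a disc D with all vertices on its boundary. The faces of D, joined across the uncut interior edges, therefore form a tree.

A *state* is a triple (F, b, ψ), where b is a rim edge, called the *base*, and ψ is a real number. The boundary sides of D other than b are called *steps*. Listed in boundary order, starting just after b, they form the *tour*. The tour contains:

- one *rim step* for each rim edge other than b;
- two *tree steps* for each e_v, namely a *down-step* into v and, later, an *up-step* out of v.

Between the two steps of e_v lie exactly the steps belonging to the proper descendants of v. The part of the tour from the down-step to the up-step, inclusive, is the *block* of v.

Root the tree of faces at the face containing b. The *entry side* of the root face is b. The entry side of any other face is the side leading towards the root. Every non-entry side is either a step or is glued to the entry side of another face. The tour lists the steps in depth-first order.

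We define the *direction* θ ∈ ℝ of each non-entry side recursively. Suppose the entry side of a face f is glued to the side s. For the root face, use the value θ(s) = ψ + π. Let s₁, …, s_k be the non-entry sides of f in order; call s₁ the *first* side and s_k the *last*. Let φ₀ be the angle of f at the start of s₁, and φ_i its angle at the end of s_i. Set

$$\theta(s_1)=\theta(s)-\varphi_0,\qquad \theta(s_{i+1})=\theta(s_i)+\pi-\varphi_i. \tag{1}$$

The exterior angles of f sum to 2π, so

$$\theta(s_k)=\theta(s)+\varphi_k. \tag{2}$$

Write **ρ_v** for the direction of the down-step of e_v, and **γ_v** for the direction of its up-step.

**Lemma 4.**

(a) *If a non-entry side s is not a step, then some step has direction less than θ(s), and some step has direction greater than θ(s).*

(b) *At each boundary corner of D, the direction increases by π minus the angle of D. Here the base has direction ψ before the tour and ψ + 2π after it.*

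(c) *For every interior vertex v,*

$$\gamma_v-\rho_v=\omega_v-\pi. \tag{3}$$

(d) *The directions of the rim steps are nondecreasing and lie in [ψ, ψ + 2π]. If the parent of v is on the rim, then every rim step before the block of v has direction less than ρ_v, and every rim step after it has direction greater than γ_v.*

*Proof.* (a) Cross s and take the first side of the face entered. Repeat until a step is reached. By (1), the direction decreases strictly each time. Taking last sides instead increases it strictly, by (2).

(b) This holds for the root face alone. Attach the other faces one at a time. Attaching f replaces s by s₁, …, s_k and increases the angles at the two ends of s by φ₀ and φ_k. By (1) and (2), the assertion is preserved.

(c) Use induction from the leaves. If v has k children, it has k + 1 corners in D, with total angle 2π − κ_v. By (b),

$$\gamma_v-\rho_v=(k+1)\pi-(2\pi-\kappa_v)+\sum_{u\text{ child of }v}(\omega_u-\pi)=\omega_v-\pi .$$

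(d) Let r and r′ be the directions of the rim edges entering and leaving a rim vertex. Let v₁, …, v_k be its children in tour order. Their edges divide its angle into positive parts a₀, …, a_k, whose sum is at most π. By (b) and (c),

$$r'-r=\pi-\sum_i a_i+\sum_i\omega_{v_i}\ \ge\ \sum_i\omega_{v_i}\ \ge\ 0, \tag{4}$$

$$\rho_{v_t}-r=\pi-\sum_{i<t}a_i+\sum_{i<t}\omega_{v_i}>0,\qquad r'-\gamma_{v_t}=\pi-\sum_{i\ge t}a_i+\sum_{i>t}\omega_{v_i}>0 .$$

These inequalities give (d). ∎

## 3. A criterion for non-overlap

Call a state *admissible* if every interior vertex v satisfies

$$\gamma_v<\pi\qquad\text{and}\qquad\rho_v+\gamma_v<2\pi. \tag{5}$$

**Proposition 5.** *Suppose a state is admissible, all its tree steps have nonnegative direction, and ψ < 0. Suppose also that either ψ ≥ −π, or all rim steps have nonnegative direction. Then cutting the edges e_v with ω_v > 0 gives a net that rests on b.*

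Cutting the remaining edges of F would only add slits of zero width.

*Proof.* We enlarge D, by gluing on parallelograms and triangles, until it is a convex polygon.

**Step 1: remove unnecessary cuts.** Reglue the edges e_v with ω_v = 0, working from the leaves. Each regluing closes a corner of angle exactly 2π. It deletes two consecutive steps, and Lemma 4(b) continues to hold with the other directions unchanged. Call the resulting disc D again. It is *flat*, meaning that the angle at every interior point is 2π.

**Step 2: two moves.** Record the non-base boundary sides of a flat disc as a word, whose letters are their directions. Suppose x is immediately followed by y, with 0 < x − y < π. The angle of the disc between these two sides is π + (x − y). We can fill in the missing angle π − (x − y) in two ways.

- *Swap.* Glue a parallelogram along the two sides. This replaces x, y by y, x, and each letter keeps its length.
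- *Merge.* If the two sides have equal length, glue an isosceles triangle along them. This replaces x, y by the single letter (x + y)/2.

These are abstract gluings; we do not assume that the disc is embedded in the plane. Each move gives a flat disc containing the previous one. The rule of Lemma 4(b) remains valid, with all other directions unchanged.

If x − y < π whenever x occurs before y in a subword, then swaps sort that subword into nondecreasing order. In particular, this applies when all its letters lie in [0, π).

**Step 3: reduce the blocks.** Put ℓ_v = max{0, (π − ω_v)/2}. We first note that

$$\rho_v<\pi+\ell_v. \tag{6}$$

Indeed, if ω_v ≥ π, then ρ_v ≤ γ_v < π by (3) and (5). Otherwise, 2ρ_v + ω_v − π = ρ_v + γ_v < 2π, which is (6).

*Claim. Moves within the block of v turn it into a sorted word with all letters in [ℓ_v, π).*

Use induction from the leaves. For each child u we have ω_u ≤ ω_v, and hence ℓ_u ≥ ℓ_v. Reduce the children's blocks and sort their concatenation. The block of v becomes

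$$\rho_v,\ W,\ \gamma_v,$$

where W is sorted, possibly empty, and has all its letters in [ℓ_v, π).

If ω_v ≥ π, then ℓ_v = 0 and 0 ≤ ρ_v ≤ γ_v < π. We simply sort the whole block.

Suppose 0 < ω_v < π, so that 0 < ρ_v − γ_v < π. Swap ρ_v to the right past all letters of W smaller than it. These swaps are allowed by (6). Each remaining letter x of W satisfies γ_v < ρ_v ≤ x < π ≤ γ_v + π, so γ_v can be swapped to the left past all of them.

Now ρ_v and γ_v are adjacent, and both have the length of e_v. Merge them. The new letter is

$$(\rho_v+\gamma_v)/2=\gamma_v+\ell_v ,$$

which lies in [ℓ_v, π) by (5) and γ_v ≥ 0. Sorting once more proves the claim.

Apply the claim to every vertex whose parent is on the rim. The word now consists of the original rim letters and of *tree letters* lying in [0, π).

**Step 4: ψ ≥ −π.** Suppose not. Then, by hypothesis, all rim letters are nonnegative. By Lemma 4(d), they and the base direction ψ + 2π all lie in [0, π). So the developed boundary is a closed polygonal curve with every direction in [0, π), which is impossible.

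**Step 5: sort everything.** Let x occur before y in the word. We check that x − y < π.

- If both are rim letters, then x ≤ y.
- If both are tree letters, then both lie in [0, π).
- If x comes from the block of v and y is a rim letter, then x < π and y > γ_v ≥ 0, by Lemma 4(d).
- If x is a rim letter and y comes from the block of v, then x < ρ_v < π + ℓ_v ≤ π + y, by Lemma 4(d) and (6).

So swaps sort the entire word. Since −π ≤ ψ < 0, all letters lie in [ψ, ψ + 2π]. We obtain a flat disc K ⊇ D whose boundary angles, including those at the ends of the base, are all at most π.

**Step 6: K is a convex polygon.** Develop K in the plane. Its boundary maps to a closed polygonal curve whose turning angles lie in [0, π) and sum to 2π. Such a curve goes once around a convex polygon.

On the interior of K, the developing map is an orientation-preserving local isometry. So the number of preimages of a point off the curve equals the winding number of the curve about it, which is 1 inside and 0 outside. The map is also open on the interior of K, so it sends that interior injectively into the open polygon. Thus the developing map is injective on K, and therefore on D.

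Finally, K meets the line of b in b together with the sides of direction ψ or ψ + 2π. No tree letter has either value. By (4), the rim letters with these values were already at the very beginning or the very end of the word after Step 1, so no move involved them. Hence the net rests on b. ∎

## 4. Swings

Fix b and ψ. Suppose the up-step of e_v is the first side of its face f. The entry side of f then runs from some vertex w to v. Since v is interior, this side is not the base, so it lies on an uncut interior edge e′. The *swing at v* replaces e_v by e′. We say that it *uses* the corner of f at v. Let φ be the angle of that corner.

**Lemma 6.** *A swing at v produces a cut forest. It increases both ρ_v and γ_v by φ, and it increases no ρ_u or γ_u with u ≠ v. The only face whose entry side changes is f, whose new entry side is its old first side.*

*Proof.* Let D′ consist of f and the faces beyond it in the tree of faces. The steps of D′ form an interval of the tour. This interval begins with the up-step of e_v and ends at w. After that up-step, the tour never returns to v or its descendants. So w is not a descendant of v, and we obtain a cut forest.

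The down-step of e_v precedes this interval, so it belongs to a face outside D′. The swing therefore detaches D′ along e′ and reattaches it to that down-step. This proves the statement about entry sides. It also shows that directions outside D′ do not change.

The side of e′ outside D′ has direction γ_v + φ, by (1). It becomes the new up-step of v. The side of e′ in f becomes the new down-step. It is now the last side of f, so its direction is ρ_v + φ, by (2).

Let φ₁ be the angle of f at the old parent of v. The old second side of f becomes the first side, and its direction changes from γ_v + π − φ₁ to ρ_v − φ₁. By (3), the change is −ω_v ≤ 0. By (1), every other surviving step of D′ changes by the same amount. ∎

**Lemma 7.** *With the base fixed, every sequence of swings is finite. Its length is O(N²), where N is the number of edges of S.*

*Proof.* Successive swings at a vertex use its corners in cyclic order. By the last statement of Lemma 6, the corners of a face are also used in cyclic order. Corners at rim vertices are never used. So if two corners share a vertex or a face, the numbers of times they are used differ by at most one.

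There are O(N) corners, and each is linked to a corner at a rim vertex by a chain of such pairs. Hence each corner is used O(N) times. ∎

**Lemma 8.** *Assume (A) and (B). In an admissible state, a swing at a vertex v with min(ρ_v, γ_v) < 0 gives an admissible state.*

*Proof.* By Lemma 6, we need only check (5) at v.

Suppose γ_v < 0. Then γ_v + φ < π. By (3) and (A),

$$\rho_v+\gamma_v+2\varphi=2\gamma_v+\pi-\omega_v+2\varphi<2\pi-\omega_v+\kappa_v\le2\pi .$$

Otherwise ρ_v < 0 ≤ γ_v. By (3) and (B),

$$\rho_v+\varphi<\gamma_v+\varphi=\rho_v+\omega_v-\pi+\varphi<\pi .$$

In both cases (5) holds after the swing. ∎

## 5. Proof of Theorem 1

List the n rim edges periodically as b_j, for j ∈ ℤ, with b_j running from p_j to p_{j+1}. Let A_j ≤ π be the angle sum of S at p_j. Define

$$\psi_0=0,\qquad \psi_{j+1}=\psi_j+\pi-A_{j+1}.$$

This sequence is nondecreasing. By Gauss–Bonnet, ψ_{j+n} = ψ_j + 2π − Ω, and Ω < 2π by (B). So ψ_j → ±∞ as j → ±∞. Let J be the largest index with ψ_J < 0.

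We use the states (F, b_j, ψ_j) with j ≤ J. Start with any cut forest F. The differences ρ_v − ψ_j and γ_v − ψ_j are periodic in j, so the state is admissible when j is sufficiently negative. Starting from such a j, repeat the following rules.

1. If j < J and p_{j+1} has no child, increase j by one.
2. Otherwise, if some tree step has negative direction, swing at a vertex v with min(ρ_v, γ_v) < 0.
3. Otherwise, stop.

When rule 1 applies, the tour begins with the rim step b_{j+1}, which has direction ψ_{j+1}. By Lemma 4(b), making it the base leaves the directions of all tree steps unchanged. So rule 1 preserves admissibility. Rule 2 preserves it by Lemma 8.

When rule 1 does not apply, we have:

> (∗) Either all rim steps have nonnegative direction, or every rim step has direction greater than that of some tree step.

Indeed, if j = J, then all rim steps have direction at least ψ_{J+1} ≥ 0, by (4). If p_{j+1} has a child, then every rim step comes after that child's block, and Lemma 4(d) applies.

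**The swing in rule 2 exists.** Let m < 0 be the least direction of a tree step. By (∗), no step has direction less than m. Choose v with min(ρ_v, γ_v) = m such that no proper descendant of v has this property. Let f be the face containing the up-step of e_v, and let φ be the angle of f at v.

Suppose this up-step is not the first side of f. Then the preceding side s of f is a non-entry side ending at v, and by (1),

$$\theta(s)=\gamma_v-\pi+\varphi .$$

If γ_v = m, then θ(s) ≤ m because φ ≤ π. If ρ_v = m, then by (3) and (B),

$$\theta(s)=m+\omega_v+\varphi-2\pi\le m .$$

No step has direction less than m, so Lemma 4(a) shows that s is itself a step, and θ(s) = m. This step ends at v and lies on an edge other than e_v. It is therefore the up-step of a child of v, which contradicts the choice of v.

So the up-step of e_v is the first side of f, and we can swing at v.

**Conclusion.** The index j increases only finitely often. For each j there are finitely many swings, by Lemma 7. So the process stops.

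The final state is admissible, has ψ_j < 0, and has no tree step of negative direction. By (∗), it has no rim step of negative direction either. Proposition 5 now gives a net that rests on b_j. ∎

**Running time.** If Ω ≤ 3π/2, the construction uses polynomially many arithmetic operations and comparisons on the face angles. All directions are within O(N) of ψ_j, and ψ_{j+n} − ψ_j ≥ π/2, so O(N²) values of j suffice. Each requires O(N²) swings, and the directions can be recomputed in O(N) operations. This does not match the quadratic time obtained in [9] for nearly flat acute caps.

## 6. Closed polyhedra and caps

When the total curvature is at most π, we can prescribe the edge on which the net rests.

**Proposition 9.** *Let S be a convex disc with Ω ≤ π and no obtuse angle at an interior vertex. For every rim edge b, there is a net of S that rests on b.*

*Proof.* Conditions (A) and (B) hold. Use the base b and ψ = −π/2 throughout. For every cut forest, the rim steps have directions in [−π/2, 3π/2], and γ_v ≤ ρ_v by (3). If there are no interior vertices, Proposition 5 applies at once, so assume there are some.

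We first find an admissible state. Reversing the orientation of S interchanges first sides with last sides, and up-steps with down-steps. Perform swings in the reversed disc until none is possible; this happens by Lemma 7. In the original orientation, we obtain a cut forest in which no down-step is the last side of its face.

Choose v to maximize ρ_v, and call the maximum M. All tree steps have direction at most M. In the face containing the down-step of e_v, the next side s is a non-entry side starting at v. By (1), θ(s) ≥ M + π/2, so s is not a tree step. It is not a rim step either, because v is interior.

By Lemma 4(a), some step has direction greater than M + π/2. It must be a rim step, so M + π/2 < 3π/2. Hence M < π, and the state is admissible.

Now suppose the least direction m of a tree step is negative. Since γ_u ≤ ρ_u for all u, we have m = γ_v for some v. If the up-step of e_v were not the first side of its face, the preceding side would have direction at most m − π/2. By Lemma 4(a), so would some step. This is impossible, since tree steps have direction at least m and rim steps have direction at least −π/2.

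So we can swing at v, and the state remains admissible by Lemma 8. By Lemma 7, finitely many such swings make all tree directions nonnegative. Proposition 5 then applies, because −π ≤ ψ < 0. ∎

**Proof of Theorem 3.** By Theorem 1, S₁ has a net that rests on some edge b of the common rim. By Proposition 9, S₂ has a net that rests on the same edge. Place the two nets on opposite sides of a line, with their copies of b identified as they are on the polyhedron.

Each net meets the line in a segment, which is an isometric image of a rim arc containing b. The nets therefore intersect in a single segment. Each point of that segment represents the same rim point in both nets, since it is determined by its signed arclength from b. Leave the corresponding rim edges uncut and cut the other rim edges. The union of the two nets is then a simple polygon and is a net of the polyhedron. ∎

**Proof of Corollary 2.** The cap and its reflection in the base plane together bound a convex polyhedron. So twice the angle sum of the cap at a rim vertex is at most 2π, and the cap is a convex disc.

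The curvature of an interior vertex is the area of the spherical convex hull of the unit normals of its incident faces. These regions have disjoint interiors. They all lie in the spherical disc of radius Φ about the vertical, which is convex because Φ < π/2. As in [9], this gives

$$\Omega\le2\pi(1-\cos\Phi).$$

Let α ≥ 0. If cos Φ ≥ 1/4 − α/(2π), then Ω ≤ 3π/2 + α. Every angle φ ≤ π/2 − α then satisfies both (A) and (B), so Theorem 1 gives a net of the cap. The base polygon is a convex disc with no interior vertices, so Theorem 3 gives a net of the closed polyhedron. ∎

The same curvature bound gives Ω ≤ π when Φ ≤ 60°, which justifies the example after Theorem 3.
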